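\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[Rationality of the Ueno--Campana threefold]{Rationality of the Ueno--Campana threefold by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $k$ is a field in which $2\neq 0$ and $-1$ has a square root $i$. Write $C$ for the elliptic curve
$$y^2=x(x^2-1)$$
over $k$, and put $g(x,y)=(-x,iy)$. Applying $g$ to all three factors gives an action of $\mathbf Z/4$ on $C^3$. Up to resolution of singularities, the Ueno--Campana threefold is the quotient $C^3/\langle g\rangle$.

The example goes back to Ueno \cite{U}. The question of its rationality was raised by Campana \cite{C}, who had established rational connectedness over $\mathbf C$. Catanese, Oguiso and Truong \cite{COT} obtained $k$-unirationality from the following birational model $X\subset \mathbf A^4_k$:
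\begin{equation}\label{X}
s^2v(v^2-1)-t^2u(u^2-1)+uv(u^2-v^2)=0.
\end{equation}
Colliot-Th\'el\`ene \cite{CT} then proved $k$-rationality. He regards \eqref{X} as a conic over $k(u,v)$ and determines its Brauer class, using residues along eight lines, the residue exact sequence of the affine plane, and a specialization. Witt's theorem then lets him replace the conic by a simpler one. This is the only complete proof I know of. A later approach by Mellit \cite[\S 5.2]{M} rests on a count of rational curves found by computer experiment. For the role of such quotients in dynamics, see \cite{OT}.

What follows is an elementary proof of Colliot-Th\'el\`ene's theorem, for every field $k$ as above, in an explicit form: \emph{the varieties $X$ and $C^3/\langle g\rangle$ are $k$-rational, and a birational map from $X$ to $\mathbf P^3_k$ is given by}
\begin{equation}\label{map}
\left(\frac{s-u}{u(u-1)}:\frac{s-iu}{u(u+1)}:\frac{t-v}{v(v-1)}:\frac{t-iv}{v(v+1)}\right).
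\end{equation}

The proof uses neither the Brauer group nor the classification of conics. We take the four fractions in \eqref{map} as affine coordinates. A partial fraction decomposition shows that the equation of $X$ then has only two homogeneous parts, of degrees $2$ and $1$. Projection from the origin finishes the argument.

The model $X$, and the fact that its equation separates the variables $(u,s)$ from $(v,t)$, are due to \cite{COT}. The coordinates \eqref{map} are slopes of lines through fixed points, a classical device. Other slopes are used in \cite[\S 2]{COV} to eliminate a variable in the analogous problem of order $6$.

\section{Reminders}

We need a description of the function field of the quotient, and a form of projection from a point. Both are proved here in full.

Let $L=k(C^3)$, with coordinates $x_j,y_j$ on the $j$-th factor. The function field of $C^3/\langle g\rangle$ is the fixed field $K=L^{g}$. It has transcendence degree $3$ over $k$ and contains
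$$u=x_2/x_1,\qquad s=y_2/y_1,\qquad v=x_3/x_1,\qquad t=y_3/y_1.$$
The next statement and its proof are essentially those of \cite[Lemma 2.1 to Prop.~2.5]{COT}.

\begin{prop}\label{field}
The variety $X$ is integral, with function field $K=k(s,t,u,v)$. Each of the pairs $(u,s)$ and $(v,t)$ is algebraically independent over $k$, and
\begin{equation}\label{sep}
\frac{s^2-u}{u(u^2-1)}=\frac{t^2-v}{v(v^2-1)}.
\end{equation}
\end{prop}

\begin{proof}
The equation of $C$ gives $s^2=u(u^2x_1^2-1)/(x_1^2-1)$, and likewise for $t$ and $v$. So both sides of \eqref{sep} equal $x_1^2/(x_1^2-1)$. Hence $k(u,s)$ contains $x_1^2$ and $x_2^2$, and $k(v,t)$ contains $x_1^2$ and $x_3^2$. This proves the independence. It also shows that $L$ is obtained from $k(s,t,u,v)$ by adjoining two successive square roots, $x_1$ and $y_1$. As $[L:K]=4$, we get $K=k(s,t,u,v)$.

Clearing denominators in \eqref{sep} gives \eqref{X}. The left side of \eqref{X} is irreducible: as a polynomial in $s,t$, it has coprime coefficients in $k[u,v]$ and defines a nondegenerate conic over $k(u,v)$. Since $K$ has transcendence degree $3$, it is the function field of $X$.
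\end{proof}

The second statement is a case of the classical parametrization of a monoid, that is, of a hypersurface whose equation involves just two consecutive degrees.

\begin{prop}\label{proj}
Let $F,G$ be nonzero rational functions in two variables over $k$, homogeneous of degrees $2$ and $1$ respectively, with $F/G^2$ nonconstant. Let $E=k(a,b,c,d)$ be a field of transcendence degree $3$ over $k$, each of the pairs $(a,b)$ and $(c,d)$ being algebraically independent over $k$. If
$$F(a,b)+G(a,b)=F(c,d)+G(c,d),$$
then $E=k(b/a,\,c/a,\,d/a)$.
\end{prop}

\begin{proof}
Put $(p,q,r)=(b/a,\,c/a,\,d/a)$. Dividing the relation by $a$ gives
\begin{equation}\label{lin}
a\,\bigl(F(1,p)-F(q,r)\bigr)=G(q,r)-G(1,p).
\end{equation}
It suffices to show that the coefficient of $a$ is nonzero. Otherwise $F(c,d)=F(a,b)$ and $G(c,d)=G(a,b)$. Then $(F/G^2)(c,d)$, a nonconstant rational function of $d/c$, lies in $k(a,b)$. So $d/c$ is algebraic over $k(a,b)$, and so is $c=G(a,b)/G(1,d/c)$. Thus $E$ has transcendence degree $2$, a contradiction.
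\end{proof}

\section{The computation}

Put $m=s/u$. Twice the left side of \eqref{sep} is
$$f=\frac{2(m^2u-1)}{u^2-1}=\frac{m^2-1}{u-1}+\frac{m^2+1}{u+1}.$$
Since $i\in k$, both numerators on the right factor. We take one factor from each and set
$$a=\frac{m-1}{u-1},\qquad b=\frac{m-i}{u+1},\qquad\text{so that}\qquad f=a(m+1)+b(m+i).$$
As $u$ and $m$ are algebraically independent, $a\neq b$. Solving the linear equations $m=1+a(u-1)=i+b(u+1)$ gives
\begin{equation}\label{inv}
u=\frac{a+b+i-1}{a-b},\qquad m=\frac{2ab+ia-b}{a-b}.
\end{equation}
Hence $k(a,b)=k(u,s)$, and $a,b$ are algebraically independent.

By \eqref{inv}, $m$ is a sum of homogeneous functions of $a,b$ of degrees $1$ and $0$. Therefore $f=(a+b)m+a+ib$ is a sum of homogeneous functions of degrees $2$ and $1$. Explicitly, $f=F(a,b)+G(a,b)$ with
\begin{align*}
F(a,b)&=\frac{2ab(a+b)}{a-b},\\
G(a,b)&=\frac{(a+b)(ia-b)}{a-b}+a+ib=\frac{(1+i)(a+ib)^2}{a-b}.
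\end{align*}
These functions are nonzero, because $2\neq0$ and $(1+i)^2=2i$. The ratio $F/G^2$ is nonconstant, because $F$ vanishes along $b=0$ and $G$ does not.

Define $c,d$ from $(v,t)$ exactly as $a,b$ were defined from $(u,s)$. Then $k(c,d)=k(v,t)$, so $K=k(a,b,c,d)$ by Proposition \ref{field}, and \eqref{sep} becomes
$$F(a,b)+G(a,b)=F(c,d)+G(c,d).$$
Proposition \ref{proj} now gives
$$K=k(b/a,\,c/a,\,d/a).$$
As $K$ has transcendence degree $3$, these three generators are algebraically independent over $k$. Thus $X$ and $C^3/\langle g\rangle$ are $k$-rational, and the map $(a:b:c:d)$, which is \eqref{map}, is birational. Its inverse is read off from \eqref{lin} and \eqref{inv}. \qed

\medskip

\emph{Remark.} On the way to rationality, \cite{CT} shows that the conic \eqref{X} over $k(u,v)$ has quaternion class $(u,v)$. This fact was not used above, but it too can be had without residues. Recall that the quaternion symbol is symmetric, bimultiplicative and killed by $2$, and that $(z,1-z)=0$ for $z\neq0,1$ \cite[Ch.~1]{GS}. Since $-1$ is a square, for $z\neq 0,\pm1$ we have
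$$(z,1-z^2)=(z,1-z)+(-z,1+z)=0.$$
The conic can be written $u\lambda\,(s/u)^2+v\mu\,(t/v)^2=1$, where
$$\lambda=\frac{v^2-1}{v^2-u^2},\qquad \mu=\frac{1-u^2}{v^2-u^2}=1-\lambda.$$
As $(\lambda,\mu)=0$, its class is
$$(u\lambda,v\mu)=(u,v)+(u,1-u^2)+(v,1-v^2)+\Bigl(\frac uv,\,1-\frac{u^2}{v^2}\Bigr)=(u,v).$$

\end{document}
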